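\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MT}{\M_{\T}}
\newcommand{\ET}{\E_{\T}}
\newcommand{\cMT}{\overline{\M}_{\T}}
\newcommand{\cET}{\overline{\E}_{\T}}
\newcommand{\phitoric}{\varphi_{\mathrm{toric}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\begin{frontmatter}
\title{A sharp gap theorem for toric staged tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

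\begin{abstract}
By a theorem of Duarte and G\"orgen, a staged tree model equals the toric model obtained by discarding its sum-to-one conditions exactly when the tree is balanced. We show that the balanced and the unbalanced case are separated by a gap which does not depend on the tree. For every unbalanced tree, the closure of the toric model contains a distribution at Kullback--Leibler divergence at least $\log 2$, and at total variation distance at least $\sqrt2-1$, from the staged tree model. We find the optimal bound for every divergence that satisfies the data processing inequality. The proof rests on a characterisation of balanced trees by the vertices and edges of a polytope. We also show that unbalanced squarefree trees keep a uniform distance from all exponential families on all sample spaces, that this fails for general trees, and that the bound $\log 2$ extends to all discrete models with rational maximum likelihood estimator.
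\end{abstract}

\begin{keyword}
Algebraic Statistics; Exponential Families; Information Divergence; Staged Trees; Toric Varieties
\end{keyword}
\end{frontmatter}

\section{Introduction}

A \emph{staged tree} describes a random experiment as a sequence of choices, some of which are known to be governed by the same probabilities \citep{Smith.Anderson.2008,Collazo.etal.2018}. Every discrete Bayesian network is a model of this kind. The probability of an outcome is a monomial in the parameters, but the parameters of each choice must sum to one. If we discard these local conditions and normalise once at the end, we obtain a toric model, which we call the \emph{toric relaxation}. The main theorem of \citet[Theorem~10]{Duarte.Goergen.2020} says that the two models have the same ideal if and only if the tree satisfies a system of polynomial identities $(\star)$. Such trees are now called \emph{balanced}.

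This theorem has been developed in several directions. \citet{Duarte.Solus.2023} show that the tree of a Bayesian network is balanced exactly when the graph is perfect, which links it to the results of \citet{Geiger.etal.2001,Geiger.etal.2006}. \citet{Ananiadi.Duarte.2021} and \citet{Goergen.Maraj.Nicklasson.2022} construct Gr\"obner bases for balanced trees, \citet{Davies.etal.2023} extend the theorem to binary multinomial staged trees, and \citet{Goergen.Leonelli.Marigliano.2022} study staged trees as curved exponential families. Many unbalanced models become toric after a linear change of coordinates \citep{Goergen.Maraj.Nicklasson.2022}, though not all of them do \citep{Nicklasson.2023,Maraj.Pal.2023,Biaggi.etal.2026}. The difference between local and global normalisation is also familiar in machine learning, where it is called label bias \citep{Lafferty.etal.2001,Andor.etal.2016}.

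These results are about exact equality. They leave open whether a large tree can violate $(\star)$ so slightly that its toric relaxation is statistically almost the same model. We prove that it cannot. If the relaxation stays within Kullback--Leibler divergence less than $\log2$, or within total variation distance less than $\sqrt2-1$, of the staged tree model, then the two models are equal and $(\star)$ holds. No assumption is made on the tree, and both constants are optimal. The closest result of this type known to us is that of \citet{Rauh.2013}: an exponential family on a finite set which is not the whole simplex misses some distribution by Kullback--Leibler divergence at least $\log 2$. There the distribution is arbitrary and the model is an exponential family. In our setting the distribution must come from the relaxation and the model is curved. Moreover, Rauh's bound has no analogue in total variation; see Example~\ref{ex:dense}.

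In Section~\ref{sect:trees} we fix notation and recall the theorem of Duarte and G\"orgen. In Section~\ref{sect:polytope} we replace $(\star)$ by a condition on the vertices and edges of a polytope and, for squarefree trees, by a condition on four paths. Our main result is Theorem~\ref{thm:gap} in Section~\ref{sect:gap}. It gives the optimal gap for all divergences at once. In the same section we extend the bound $\log 2$ to every model with rational maximum likelihood estimator, by an argument which also recovers Rauh's bound. In Section~\ref{sect:arbitrary} we compare a staged tree model with arbitrary exponential families, which need not contain it or share its sample space. We prove a uniform lower bound for squarefree trees and show that there is none for general trees. Section~\ref{sect:example} contains examples and Section~\ref{sect:discussion} two open questions.

We use elementary facts on polytopes and exponential families, for which we refer to \citet{Ziegler.1995} and \citet{Sullivant.2018}. Logarithms are natural, and a bar denotes Euclidean closure.

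\section{Staged tree models}\label{sect:trees}

Let $\T$ be a finite directed tree with root $v_0$ in which every inner node has at least two children. We speak of \emph{nodes} and \emph{arcs}, and keep the words vertex and edge for polytopes. The tree is \emph{staged} if its inner nodes are partitioned into a set $S$ of \emph{stages}, each stage $s$ has its own set $A_s$ of \emph{labels}, and the arcs leaving any node in $s$ are labelled bijectively by $A_s$. We write $A$ for the disjoint union of the sets $A_s$.

A \emph{path} always runs from the root to a leaf, and $\Lambda$ is the set of paths. For $x\in A$ let $a_x(\lambda)$ be the number of arcs of $\lambda$ with label $x$, and put $a(\lambda)=(a_x(\lambda))_{x\in A}$ and $N_s=\sum_{x\in A_s}a_x$. The path $\lambda$ \emph{uses} $x$ if $a_x(\lambda)>0$ and \emph{visits} $s$ if $N_s(\lambda)>0$. The tree is \emph{squarefree} if $N_s\le1$ for all $s$. We assume this only where we say so.

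Let $\Theta$ be the set of $\theta\in\R_{>0}^A$ with $\sum_{x\in A_s}\theta_x=1$ for all $s$. The \emph{staged tree model} is
\[
\MT=\{p_\theta\mid\theta\in\Theta\},\qquad p_\theta(\lambda)=\theta^{a(\lambda)}.
\]
It lies in the open simplex $\Delta^\circ$ of positive distributions on $\Lambda$, and $\cMT=\{p_\theta\mid\theta\in\overline\Theta\}$ by compactness. For two nodes $v,w$ in the same stage we always number the children so that $v_i$ and $w_i$ are reached by the same label. Let $p_{[v]}$ be the probability of passing through $v$. A distribution $p\in\Delta^\circ$ lies in $\MT$ exactly when its transition probabilities $p_{[v_i]}/p_{[v]}$ depend only on the label, that is, when
\begin{equation}\label{eq:invariants}
p_{[v_i]}p_{[w]}=p_{[w_i]}p_{[v]}\qquad\text{for all $v,w$ in the same stage and all }i;
\end{equation}
see \citet[Theorem~3]{Duarte.Goergen.2020}. So $\MT$ is closed in $\Delta^\circ$ and is homeomorphic to $\Theta$, of dimension
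\[
d=\sum_{s\in S}(\#A_s-1).
\]

An \emph{exponential family} on $\Lambda$ is a set $\E$ consisting of all distributions proportional to $\nu(\lambda)\exp\langle\zeta,b(\lambda)\rangle$, $\zeta\in\R^m$, for a fixed positive function $\nu$ and a fixed \emph{statistic} $b:\Lambda\to\R^m$. It is a connected manifold of the same dimension as the polytope $P=\conv b(\Lambda)$. For a face $F$ of $P$ we write $\Lambda_F=b^{-1}(F)$. Letting $\zeta$ tend to infinity in a direction which exposes $F$, we see that $q(\,\cdot\mid\Lambda_F)\in\overline\E$ for every $q\in\E$ and every nonempty face $F$.

For a node $v$ let $t(v)$ be the polynomial which sums, over all leaves below $v$, the product of the labels between $v$ and the leaf. At a leaf $t(v)=1$. The \emph{toric relaxation} of $\T$ is the exponential family with statistic $a$ given by
\[
\ET=\{q_\omega\mid\omega\in\R_{>0}^A\},\qquad q_\omega(\lambda)=\omega^{a(\lambda)}/t(v_0)(\omega).
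\]
It contains $\MT$, and it is the smallest exponential family to do so.

\begin{lemma}\label{lem:hull}
Let $\E\supseteq\MT$ be an exponential family with statistic $b$. Then every $a_x$ is an affine function of $b$, and $\ET\subseteq\E$. If $\dim\E\le d$ then $\E=\MT$.
\end{lemma}

\begin{proof}
For $\theta,\theta'\in\Theta$ the function $\log p_\theta-\log p_{\theta'}=\sum_x(\log\theta_x-\log\theta'_x)a_x$ is affine in $b$. The vectors $\log\theta-\log\theta'$ span $\R^A$. Indeed, if $\sum_xc_x\log\theta_x$ is constant on $\Theta$, then letting a single coordinate $\theta_x$ tend to zero shows that $c_x=0$. So each $a_x$ is affine in $b$. The same is then true of $\log q_\omega-\log p_\theta$, which gives $q_\omega\in\E$. If $\dim\E\le d$ then $\dim\E=d$ and $\MT$ is open in $\E$, by invariance of domain. It is also closed in $\E$, and $\E$ is connected.
\end{proof}

The tree $\T$ is \emph{balanced} if
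\begin{equation}\label{eq:star}
t(v_i)\,t(w_j)=t(w_i)\,t(v_j)\qquad\text{for all $v,w$ in the same stage and all }i,j. \tag{$\star$}
\end{equation}
Let $\phitoric$ be the ring map which sends the variable $p_\lambda$ to the product of the labels on $\lambda$, and let $\varphi$ be the same map taken modulo the sum-to-one conditions. As is customary, we identify each kernel with the ideal generated by its homogeneous elements. Then $\ker\varphi$ and $\ker\phitoric$ are the homogeneous vanishing ideals of $\MT$ and $\ET$. The following is the theorem we will strengthen. We include a proof for completeness.

\begin{proposition}[\citealp{Duarte.Goergen.2020}]\label{prop:DG}
The tree $\T$ is balanced if and only if $\ET=\MT$, and this holds if and only if $\ker\phitoric=\ker\varphi$.
\end{proposition}

\begin{proof}
Under $q_\omega$ the transition probabilities at $v$ are proportional to $\omega_{x_i}t(v_i)(\omega)$, where $x_i$ is the label leading to $v_i$. So $q_\omega\in\MT$ exactly when \eqref{eq:star} holds at $\omega$. This proves the first equivalence. Equal models have equal ideals. Conversely, if the ideals are equal then \eqref{eq:invariants} holds on $\ET$, so $\ET\subseteq\MT$.
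\end{proof}

\section{A polyhedral characterisation of balanced staged trees}\label{sect:polytope}

In this section we show that a failure of \eqref{eq:star} can always be seen on a vertex or an edge of a polytope. Throughout Sections~\ref{sub:obstructions} and~\ref{sub:faces} we fix an exponential family $\E\supseteq\MT$ with statistic $b$ and polytope $P$. By Lemma~\ref{lem:hull} we may regard the $a_x$ and $N_s$ as nonnegative affine functions on $P$. The case $\E=\ET$ gives the \emph{path polytope} $P_\T=\conv a(\Lambda)$.

\subsection{Mixed vertices and double edges}\label{sub:obstructions}

A path is \emph{pure} if it uses at most one label of each stage, possibly many times. Otherwise it is \emph{mixed}. Following the tree from the root, we see that a pure path is determined by the set of labels it uses. Two pure paths \emph{conflict} at a stage if both visit it and they use different labels there.

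All paths lying over one vertex of $P$ have the same vector $a(\lambda)$. So either they are all mixed, and we call the vertex \emph{mixed}, or there is just one of them and it is pure. In the second case we identify the vertex with its path. An edge of $P$ is a \emph{double edge} if its endpoints are pure paths which conflict at two or more stages.

We show that either of these faces reproduces the difference between two equal fair bits and two independent bits. Put
\[
c=(\tfrac12,\tfrac12,0),\qquad
\Gamma=\bigl\{(\alpha,\beta,1-\alpha-\beta)\mid \alpha,\beta\ge0,\ \sqrt\alpha+\sqrt\beta\le1\bigr\}.
\]
These are distributions on a set $\{0,1,*\}$, and $c\notin\Gamma$. By the Cauchy--Schwarz inequality, for $g,h\in[0,1]$ and $\alpha,\beta\geq 0$,
\begin{equation}\label{eq:CS}
\alpha\le gh\ \text{ and }\ \beta\le(1-g)(1-h)\quad\Longrightarrow\quad\sqrt\alpha+\sqrt\beta\le1 .
\end{equation}
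We call a distribution $q$ on $\Lambda$ a \emph{witness} if there is a Markov kernel $K$ from $\Lambda$ to $\{0,1,*\}$ such that $Kq=c$ and $Kp\in\Gamma$ for every $p\in\cMT$. In particular, a witness does not lie in $\cMT$.

\begin{lemma}\label{lem:witness}
If $P$ has a mixed vertex or a double edge, then $\overline\E$ contains a witness.
\end{lemma}

\begin{proof}
We sample from $p_\theta$, $\theta\in\overline\Theta$, by drawing all choices in advance. This is a standard device for adaptive experiments \citep[Chapter~4]{Lattimore.Szepesvari.2020}. Let $\xi_{s,j}$, for $s\in S$ and $j\ge1$, be independent random labels with $\Pr(\xi_{s,j}=x)=\theta_x$ for $x\in A_s$. Start at the root, and on the $j$th visit to stage $s$ follow the label $\xi_{s,j}$. The resulting path has distribution $p_\theta$.

Suppose that $F$ is a mixed vertex. There are a stage $s$ and a label $x\in A_s$ whose values $n=N_s$ and $k=a_x$ at $F$ satisfy $0<k<n$. If the random path lies in $\Lambda_F$, then exactly $k$ of $\xi_{s,1},\dots,\xi_{s,n}$ equal $x$. The binomial probabilities $\pi_j=\binom nj\theta_x^j(1-\theta_x)^{n-j}$ satisfy
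\[
\pi_{k-1}\pi_{k+1}=\frac k{k+1}\cdot\frac{n-k}{n-k+1}\,\pi_k^2\ \ge\ \frac{\pi_k^2}4 .
\]
Hence $\pi_{k-1}+\pi_{k+1}\ge\pi_k$, and $p_\theta(\Lambda_F)\le\pi_k\le\frac12$. Let $K$ send each path in $\Lambda_F$ to $0$ or $1$ with equal probability, and every other path to $*$. Then $Kp_\theta=(\alpha,\alpha,1-2\alpha)$ with $\alpha\le\frac14$, which lies in $\Gamma$. So any $q\in\overline\E$ supported on $\Lambda_F$ is a witness.

Now suppose that $F$ is a double edge, whose endpoints $\lambda,\mu$ conflict at $s$ and at $u$. Let $x$ and $x'$ be the labels of $s$ used by $\lambda$ and $\mu$, and put $k=a_x(\lambda)$. Let $G_s$ be the event $\xi_{s,1}=\dots=\xi_{s,k}=x$. It occurs whenever the random path is $\lambda$. Any other path $\lambda'\in\Lambda_F$ satisfies $a(\lambda')=(1-\tau)a(\lambda)+\tau a(\mu)$ for some $\tau>0$. So it uses $x'$, and it uses $x$ fewer than $k$ times. This is impossible on $G_s$. Define $G_u$ in the same way. The two events are independent, so
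\[
p_\theta(\lambda)\le\Pr(G_s)\Pr(G_u),\qquad
p_\theta(\Lambda_F\setminus\{\lambda\})\le(1-\Pr(G_s))(1-\Pr(G_u)).
\]
Let $K$ send $\lambda$ to $0$, the rest of $\Lambda_F$ to $1$, and every other path to $*$. Then $Kp_\theta\in\Gamma$ by \eqref{eq:CS}. Finally, fix $q^0\in\E$. For each $\zeta\in\R$ the distribution on $\Lambda_F$ proportional to $q^0e^{\zeta a_x}$ lies in $\overline\E$. As $\lambda$ is the only maximiser of $a_x$ on $\Lambda_F$, its mass moves continuously from $0$ to $1$ as $\zeta$ runs through $\R$. When this mass is $\frac12$ we have a witness.
\end{proof}

\subsection{Faces and subtrees}\label{sub:faces}

We now prove that there are no other obstructions. A \emph{selection} is a set $B\subseteq A$ such that $B_s=B\cap A_s$ is nonempty for every stage $s$. Let $\Lambda(B)$ be the set of paths which use only labels in $B$, and let $S(B)$ be the set of stages they visit. The equations $a_x=0$, $x\notin B$, define a nonempty face $F(B)$ of $P$ with $\Lambda_{F(B)}=\Lambda(B)$. We will use the following observation several times:
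\begin{equation}\label{eq:extend}
\text{an initial segment of a path with all labels in $B$ extends to a path in $\Lambda(B)$.}
\end{equation}
It implies that for $s\in S(B)$, the set $B_s$ consists exactly of the labels of $s$ used by paths in $\Lambda(B)$.

\begin{proposition}\label{prop:faces}
Suppose that $P$ has no mixed vertex and no double edge. Then every nonempty face of $P$ equals $F(B)$ for some selection $B$, and $\dim P\le d$.
\end{proposition}

\begin{proof}
We prove the first statement by induction on the dimension of the face $F$. A vertex is a pure path $\lambda$. If $B$ has one label in each stage and contains the labels of $\lambda$, then $\Lambda(B)=\{\lambda\}$, as required.

Let $\dim F\ge1$. The vertices of $F$ are distinct pure paths. Let $s$ be the stage of the last node which they all share, and let $x_1,\dots,x_l$ be the labels by which they leave that node, so $l\ge2$. Each vertex of $F$ uses exactly one label of $s$, and this is one of the $x_i$. The vertices which use $x_i$ span a proper face $F_i$ of $F$, cut out by $a_x=0$ for $x\in A_s\setminus\{x_i\}$. By induction $F_i=F(B^i)$ for a selection $B^i$. Let $U_i\subseteq B^i$ be the set of labels used by paths in $\Lambda(B^i)$. A nonnegative affine function which is positive somewhere on $F_i$ is positive at a vertex, so $U_i$ is also the set of labels used by the vertices of $F_i$. We claim that
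\begin{equation}\label{eq:claim}
U_j\cap A_u\subseteq U_i\qquad\text{for all $i,j$ and all }u\in S(B^i)\setminus\{s\}.
\end{equation}

Suppose instead that $y\in U_j\cap A_u$ and $y\notin U_i$, so that $j\ne i$. Consider the affine function $f=N_u+Ca_y$, where $C$ is a large constant. On the vertices of $F_i$ we have $f/a_{x_i}=N_u/a_{x_i}$. This is positive at some vertex, so all its maximisers visit $u$. On the vertices of $F_j$, all maximisers of $f/a_{x_j}$ use $y$ once $C$ is large enough. Both properties persist if we add a small affine function to $f$.

We can choose this perturbation so that both maximisers are unique. Indeed, for distinct vertices $\lambda,\lambda'$ of $F_i$, the linear forms $g\mapsto g(\lambda)/a_{x_i}(\lambda)$ and $g\mapsto g(\lambda')/a_{x_i}(\lambda')$ on the space of affine functions are distinct. If they were equal, taking $g=1$ would show that the denominators agree, and then $b(\lambda)=b(\lambda')$. The same applies to $F_j$.

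Let $\lambda\in F_i$ and $\mu\in F_j$ be the two maximisers, and $m_i,m_j$ the two maxima. For $k\ne i,j$ choose $m_k$ larger than all values of $f/a_{x_k}$ at vertices of $F_k$. The affine function
\[
f-m_1a_{x_1}-\dots-m_la_{x_l}
\]
vanishes at $\lambda$ and $\mu$ and is negative at every other vertex of $F$. So $\lambda$ and $\mu$ span an edge of $F$, and hence of $P$. They conflict at $s$. They also conflict at $u$, because $\mu$ uses $y$ while $\lambda$ visits $u$ without using $y$. This is a double edge, and the contradiction proves \eqref{eq:claim}.

Put $U=U_1\cup\dots\cup U_l$. Define a selection by $B_u=U\cap A_u$ if this set is nonempty, and $B_u=A_u$ otherwise. Clearly $F\subseteq F(B)$. Conversely, let $\lambda$ be a vertex of $F(B)$. It is pure and $B_s=\{x_1,\dots,x_l\}$, so there is an $i$ such that $\lambda$ uses no label of $s$ other than $x_i$. We show by induction along $\lambda$ that all its labels lie in $U_i$. Suppose this holds up to a node in stage $u$. Then $u\in S(B^i)$ by \eqref{eq:extend}, so $B_u=U\cap A_u$. The next label of $\lambda$ is $x_i$ if $u=s$, and it lies in $U_i$ by \eqref{eq:claim} if $u\ne s$. Thus $\lambda\in\Lambda(B^i)$, so $\lambda\in F_i$. This proves $F=F(B)$.

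For the bound on the dimension, put $d(B)=\sum_{s\in S(B)}(\#B_s-1)$, an integer between $0$ and $d$. Suppose that $F(B')\subsetneq F(B)$. Then $S(B')\subseteq S(B)$, and $B'_s\subseteq B_s$ for all $s\in S(B')$. Take a path in $\Lambda(B)\setminus\Lambda(B')$ and look at its first label outside $B'$. By \eqref{eq:extend} this label belongs to a stage $s\in S(B')$, and for that stage $B'_s\ne B_s$. Hence $d(B')<d(B)$. So a chain of nonempty faces of $P$ has at most $d+1$ members.
\end{proof}

We obtain a criterion for \eqref{eq:star} which involves no polynomials.

\begin{theorem}\label{thm:polytope}
A staged tree is balanced if and only if its path polytope has no mixed vertex and no double edge.
\end{theorem}

\begin{proof}
If $\T$ is balanced then $\cET=\cMT$ contains no witness, and Lemma~\ref{lem:witness} applies. Conversely, Proposition~\ref{prop:faces} gives $\dim\ET\le d$. So $\ET=\MT$ by Lemma~\ref{lem:hull}, and $\T$ is balanced by Proposition~\ref{prop:DG}.
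\end{proof}

\subsection{Squarefree trees}\label{sub:squarefree}

In this subsection $\T$ is squarefree, so all paths are pure. Here Theorem~\ref{thm:polytope} reduces to a condition on four paths, which we will need in Section~\ref{sect:arbitrary}.

A \emph{policy} $\sigma\in\prod_sA_s$ chooses one label in each stage and so determines a path. We apply $a$, $N_s$ and the word ``visits'' to a policy through its path. For $x\in A_s$ let $\sigma^x$ be the policy obtained by replacing $\sigma_s$ with $x$. If $\sigma$ does not visit $s$, then $\sigma$ and $\sigma^x$ have the same path. If it does, their paths agree up to and including the node in stage $s$.

Take a policy $\sigma$, two stages $s\ne u$, and labels $x_0\ne x_1$ in $A_s$ and $y_0\ne y_1$ in $A_u$. Let $\lambda_{ij}$ be the path of $\sigma^{x_iy_j}$. We call these four paths a \emph{square} if each of them visits both $s$ and $u$. The square is a \emph{collision} if there is a stage $r$ with
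\[
N_r(\lambda_{00})+N_r(\lambda_{11})\ne N_r(\lambda_{01})+N_r(\lambda_{10}).
\]
A collision lets us reach a witness by geometric means of points of the model. We write $\TV(q,p)=\frac12\|q-p\|_1$ for the total variation distance.

\begin{lemma}\label{lem:collision}
If $\T$ has a collision, then there is a witness $q^*$ with the following property. For every $\eta\in(0,\frac12]$ there are $p,p'\in\cMT$ such that $g=\sqrt{pp'}$ has total mass $Z\ge2\eta^2$ and $\TV(g/Z,q^*)\le\eta$.
\end{lemma}

\begin{proof}
Note that $r\ne s,u$. After renumbering the $x_i$ and the $y_j$, the $0/1$ matrix $n_{ij}=N_r(\lambda_{ij})$ is one of the three in the table below. Let $q^*$ be the uniform distribution on $\{\lambda_{00},\lambda_{11}\}$. We have $p_\theta(\lambda_{00})\le\theta_{x_0}\theta_{y_0}$ and $p_\theta(\lambda_{11})\le(1-\theta_{x_0})(1-\theta_{y_0})$. So $q^*$ is a witness by \eqref{eq:CS}, for the kernel which sends $\lambda_{00}$ to $0$, $\lambda_{11}$ to $1$ and all other paths to $*$.

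Define $p\in\cMT$ by giving $x_0,x_1$ the probabilities $\alpha_0,\alpha_1$, giving $y_0,y_1$ the probabilities $\beta_0,\beta_1$, and following $\sigma$ with probability one in all other stages. Define $p'$ in the same way, except that $\sigma_r$ has probability $\kappa^2$ and another label of $r$ has probability $1-\kappa^2$. Then $g$ is supported on the square and $g(\lambda_{ij})=\alpha_i\beta_j\kappa^{n_{ij}}$. We choose the parameters as follows.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc|cc}
(n_{ij})&(\alpha_0,\alpha_1)&(\beta_0,\beta_1)&\kappa&Z&(g(\lambda_{01})+g(\lambda_{10}))/Z\\\hline
\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)&(\frac12,\frac12)&(\frac12,\frac12)&0&\frac12&0\\
\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)&(1-\eta,\eta)&(\eta,1-\eta)&0&\eta(2-\eta)&\frac\eta{2-\eta}\\
\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)&(\eta,1-\eta)&(\eta,1-\eta)&\frac{\eta^2}{(1-\eta)^2}&\frac{2\eta^2}{1-\eta}&\eta
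\end{array}
\]
In each case $Z\ge2\eta^2$ and $g(\lambda_{00})=g(\lambda_{11})$, so the last column equals $\TV(g/Z,q^*)$.
\end{proof}

\begin{theorem}\label{thm:square}
A squarefree staged tree is balanced if and only if it has no collision.
\end{theorem}

\begin{proof}
Suppose there is a collision. For $p=p_\theta$ and $p'=p_{\theta'}$ as in Lemma~\ref{lem:collision} we have $g(\lambda)=\omega^{a(\lambda)}$ with $\omega=\sqrt{\theta\theta'}$, so $g/Z\in\cET$. Letting $\eta\to0$ shows that $q^*\in\cET\setminus\cMT$. So $\T$ is not balanced.

Now suppose there is no collision. We prove two auxiliary statements.

(i) \emph{Two policies $\sigma,\tau$ which visit a stage $r$ are joined by a sequence of policies which visit $r$, where each step changes a single stage from its value in $\sigma$ to its value in $\tau$.}

Let $C$ be the set of stages at which $\sigma$ and $\tau$ differ. We use induction on $\#C$ and may assume $\#C\ge2$. It suffices to find a third policy which visits $r$ and agrees in each stage with $\sigma$ or with $\tau$. Suppose there is none. Then both $\sigma$ and $\tau$ visit every stage of $C$ before $r$, since otherwise we could change that stage without losing $r$. Let $s$ and $u$ be the first and second stages of $C$ on the path of $\tau$, and put $x=\tau_s$ and $y=\tau_u$. The paths of $\sigma$ and $\sigma^y$ follow that of $\tau$ up to $s$, and both visit $u$ because $\sigma$ does. The paths of $\sigma^x$ and $\sigma^{xy}$ follow that of $\tau$ up to $u$. So the four paths form a square. As $N_r(\sigma)=1$ and $N_r(\sigma^x)=N_r(\sigma^y)=0$, it is a collision. This contradiction proves (i).

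(ii) \emph{Let $x\in A_s$ and $y\in A_u$ with $s\ne u$, and write $\partial(\rho)=(N_r(\rho^x)-N_r(\rho))_{r\in S}$ for a policy $\rho$. If $\rho$ and $\rho^y$ visit $s$ and $\partial(\rho)_u=0$, then $\partial(\rho^y)=\partial(\rho)$.}

We may assume $x\ne\rho_s$ and $y\ne\rho_u$. If neither $\rho$ nor $\rho^x$ visits $u$, then changing $u$ alters neither path. If both visit $u$, then $\rho,\rho^x,\rho^y,\rho^{xy}$ form a square, and it is not a collision. This proves (ii).

Let $\lambda,\mu$ be paths whose set $C$ of conflicts has at least two elements. Choose policies $\sigma,\tau$ with these paths which differ exactly on $C$. Let $s$ be the last stage of $C$ on $\lambda$, and put $x=\tau_s$ and $\tau'=\tau^{\sigma_s}$. Both $\sigma$ and $\sigma^x$ visit every stage of $C$, so $\partial(\sigma)_u=0$ for all $u\in C$. By (i) we can pass from $\sigma$ to $\tau'$ through policies which visit $s$, changing only stages in $C\setminus\{s\}$. By (ii) the vector $\partial$ stays constant along the way. Since $(\tau')^x=\tau$, this gives
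\[
N_r(\sigma)+N_r(\tau)=N_r(\sigma^x)+N_r(\tau')\qquad\text{for all }r\in S.
\]
In a stage outside $C$ the four policies have the same label. A stage in $C$ is visited by $\sigma$, $\tau$ and $\sigma^x$, hence also by $\tau'$, and there the pair $\sigma^x,\tau'$ has the same two labels as the pair $\sigma,\tau$. Therefore
\[
a(\lambda)+a(\mu)=a(\sigma^x)+a(\tau').
\]
If the segment from $a(\lambda)$ to $a(\mu)$ were an edge of $P_\T$, it would contain $a(\sigma^x)$. Its only point with $a_x=1$ is $a(\mu)$. But $\sigma^x$ conflicts with $\mu$ on $C\setminus\{s\}$. So $P_\T$ has no double edge, and $\T$ is balanced by Theorem~\ref{thm:polytope}.
\end{proof}

\section{The gap between a model and its toric relaxation}\label{sect:gap}

\subsection{The gap theorem}

A \emph{divergence} assigns a number $D(q\|p)\in[0,\infty]$ to any two distributions on the same finite set, such that $D(p\|p)=0$ and the data processing inequality $D(Kq\|Kp)\le D(q\|p)$ holds for all Markov kernels $K$. Examples are the total variation distance, the Kullback--Leibler divergence $\KL(q\|p)=\sum q\log(q/p)$, the Hellinger distance $H(q,p)=\|\sqrt q-\sqrt p\|_2$, and all $f$-divergences and R\'enyi divergences of positive order. We define the \emph{gap} between two models $\M\subseteq\E$, and a constant which depends only on $D$, by
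\[
\delta_D(\E,\M)=\sup_{q\in\overline\E}\ \inf_{p\in\overline\M}D(q\|p),
\qquad
\gamma_D=\inf_{p\in\Gamma}D(c\|p).
\]

For $p=(\alpha,\beta,1-\alpha-\beta)\in\Gamma$ we have $\KL(c\|p)=-\log(2\sqrt{\alpha\beta})$ and $H(c,p)^2=2-\sqrt2(\sqrt\alpha+\sqrt\beta)$. Both are smallest at $\alpha=\beta=\frac14$. Also $\TV(c,p)=1-\min(\alpha,\frac12)-\min(\beta,\frac12)$. To minimise this we may assume $\alpha,\beta\le\frac12$. Then $\alpha+\beta$ is a convex function of $(\sqrt\alpha,\sqrt\beta)$ on a polygon, and it is largest at the corner $(1/\sqrt2,1-1/\sqrt2)$. Thus
\begin{equation}\label{eq:constants}
\gamma_{\KL}=\log2,\qquad\gamma_{\TV}=\sqrt2-1,\qquad\gamma_H=\sqrt{2-\sqrt2}.
\end{equation}

The \emph{binary collider} is the staged tree of the Bayesian network $X_1\to X_3\leftarrow X_2$ on three binary variables. Its closed model consists of all distributions under which $X_1$ and $X_2$ are independent. Each of its eight paths ends in a label of its own, so its toric relaxation is all of $\Delta^\circ$. We can now state our main result.

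\begin{theorem}\label{thm:gap}
Let $D$ be a divergence.
\begin{enumerate}
\item Let $\T$ be a staged tree and let $\E$ be an exponential family containing $\MT$. Then either $\E=\MT$ and $\T$ is balanced, or $\delta_D(\E,\MT)\ge\gamma_D$.
\item If $\T$ is the binary collider then $\delta_D(\ET,\MT)=\gamma_D$.
\end{enumerate}
In particular, $\gamma_D$ is the minimum of $\delta_D(\ET,\MT)$ over all unbalanced staged trees.
\end{theorem}

\begin{proof}
(1) If $\E=\MT$ then $\ET=\MT$ by Lemma~\ref{lem:hull}, so $\T$ is balanced. Otherwise the same lemma gives $\dim\E>d$. By Proposition~\ref{prop:faces} the polytope of $\E$ has a mixed vertex or a double edge. By Lemma~\ref{lem:witness} there is a witness $q\in\overline\E$, with kernel $K$. For every $p\in\cMT$ we then have $D(q\|p)\ge D(c\|Kp)\ge\gamma_D$.

(2) The lower bound follows from (1). For the upper bound, fix a distribution $q$ of $(X_1,X_2,X_3)$ and a point $p^*=(\alpha,\beta,1-\alpha-\beta)\in\Gamma$. It is enough to construct a kernel $L$ with $Lc=q$ and $Lp^*\in\cMT$, because then $D(q\|Lp^*)\le D(c\|p^*)$. We only need to do this for the $(X_1,X_2)$-margin of $q$, since we can afterwards draw $X_3$ from its conditional distribution under $q$.

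By symmetry assume $\alpha\ge\beta$, and put $k=\max(\sqrt\alpha,\frac12)$. Then $\alpha\le k^2$ and $\beta\le(1-k)^2$. After exchanging rows if necessary, the margin is a $2\times2$ table with rows $\frac{1+h}2\rho_0$ and $\frac{1-h}2\rho_1$, where $h\in[0,1]$ and $\rho_0,\rho_1$ are probability vectors. It is the average of the two tables
\[
Q_0=\begin{pmatrix}\rho_0\\0\end{pmatrix},\qquad Q_1=\begin{pmatrix}h\rho_0\\(1-h)\rho_1\end{pmatrix}.
\]
Put $w_0=\sqrt{k^2+(1-k)^2h}$ and $w_1=(1-k)\sqrt{1-h}$. Since $k\ge\frac12$,
\[
w_0+w_1\le k+\frac{(1-k)^2h}{2k}+(1-k)\Bigl(1-\frac h2\Bigr)\le1 .
\]
So there are probability vectors $m\ge(w_0,w_1)$ and $m'\ge w_0\rho_0+w_1\rho_1$, entrywise. Their product table satisfies
\[
m\otimes m'\ \ge\ \begin{pmatrix}w_0^2\rho_0\\w_1^2\rho_1\end{pmatrix}=k^2Q_0+(1-k)^2Q_1\ \ge\ \alpha Q_0+\beta Q_1 .
\]
Hence $m\otimes m'=\alpha Q_0+\beta Q_1+(1-\alpha-\beta)Q_*$ for some probability table $Q_*$. The kernel which sends $0,1,*$ to $Q_0,Q_1,Q_*$ maps $c$ to the margin of $q$ and $p^*$ to $m\otimes m'$.
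\end{proof}

Combining this with \eqref{eq:constants} gives the promised strengthening of Proposition~\ref{prop:DG}.

\begin{corollary}\label{cor:gap}
For a staged tree $\T$ the following are equivalent:
\begin{enumerate}
\item condition \eqref{eq:star} holds;
\item $\ker\phitoric=\ker\varphi$;
\item $\delta_{\KL}(\ET,\MT)<\log2$;
\item $\delta_{\TV}(\ET,\MT)<\sqrt2-1$;
\item $\delta_H(\ET,\MT)<\sqrt{2-\sqrt2}$.
\end{enumerate}
None of the three constants can be increased.
\end{corollary}

We add two comments. First, a single distribution and a single kernel serve for all divergences. So every unbalanced tree contains a testing problem at least as easy as telling two equal fair bits from two independent bits, whatever the size of the tree.

Second, for squarefree trees one stage is already responsible for the whole gap. The weights $\omega=\sqrt{\theta\theta'}$ in the proof of Theorem~\ref{thm:square} sum to one in every stage except $r$. So discarding only the sum-to-one condition of $r$ gives a model whose closure contains the witness $q^*$.

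\subsection{Models with rational maximum likelihood estimator}

For the Kullback--Leibler divergence the tree structure is not needed. Let $\Lambda$ now be any finite set and let $\M\subseteq\Delta^\circ$. A \emph{maximum likelihood estimator} for $\M$ is a map $\Phi:\Delta^\circ\to\M$ such that $\Phi(q)$ minimises $\KL(q\|p)$ over $p\in\M$. We assume that $\Phi$ is real analytic. This holds for exponential families, by the inverse function theorem. It also holds for all models with rational maximum likelihood estimator, such as staged trees, because for these $\Phi$ is a Horn map defined on the whole positive orthant \citep[Theorem~1]{Duarte.Marigliano.Sturmfels.2021}. The proof below is modelled on the deduction of the topological Radon theorem from the Borsuk--Ulam theorem by \citet{Bajmoczy.Barany.1979}.

\begin{theorem}\label{thm:mle}
Let $\M\subseteq\Delta^\circ$ have a real analytic maximum likelihood estimator, and let $\E$ be an exponential family containing $\M$. Then either $\E=\M$ or $\delta_{\KL}(\E,\M)\ge\log2$.
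\end{theorem}

\begin{proof}
The map $\Phi$ is the identity on $\M$. The image of a smooth idempotent self-map of a connected manifold is a submanifold \citep[Section~1.13]{Kolar.etal.1993}. So $\M$ is a submanifold of $\Delta^\circ$, of some dimension $d$. As a retract of $\Delta^\circ$ it is closed and contractible. In particular it has a continuous tangent frame $w_1,\dots,w_d$. For $p\in\M$ and $q\in\R^\Lambda$ put
\[
\ell_p(q)=\Bigl(\sum_{\lambda}q(\lambda)\,\frac{w_k(p)(\lambda)}{p(\lambda)}\Bigr)_{k=1,\dots,d},
\qquad
V_p=\{q\in\Delta^\circ\mid\ell_p(q)=0\}.
\]
The linear map $\ell_p$ is injective on the tangent space of $\M$ at $p$. So $V_p$ is an affine section of $\Delta^\circ$ of codimension $d$ through $p$. The likelihood equations say that $\Phi^{-1}(p)\subseteq V_p$. Near $p$ the map $\Phi$ is a submersion onto $\M$, so there $\Phi^{-1}(p)$ is a submanifold of codimension $d$. It therefore contains a neighbourhood of $p$ in $V_p$. By analyticity, $\Phi^{-1}(p)=V_p$.

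Suppose $\E\ne\M$. As in Lemma~\ref{lem:hull} we get $\dim\E>d$. Fix $q^0\in\E$. Choose a $(d+1)$-dimensional space of affine functions of the statistic of $\E$ which contains no nonzero constant, and let $\Sigma$ be its unit sphere for some Euclidean norm. Fix $R>0$. For $f\in\Sigma$ let
\[
q_f=q^0e^{Rf}/Z_f\in\E,\qquad m_f=\tfrac12(q_f+q_{-f}),\qquad p_f=\Phi(m_f),
\]
where $Z_f$ is the normalising constant. Since $p_{-f}=p_f$, the map $f\mapsto\ell_{p_f}(q_f-q_{-f})$ from $\Sigma$ to $\R^d$ is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $f$. As also $\ell_{p_f}(m_f)=0$, both $q_f$ and $q_{-f}$ lie in $V_{p_f}$. So both have the estimate $p_f$, and
\begin{align*}
2\delta_{\KL}(\E,\M)&\ge\KL(q_f\|p_f)+\KL(q_{-f}\|p_f)\\
&=\KL(q_f\|m_f)+\KL(q_{-f}\|m_f)+2\,\KL(m_f\|p_f)\\
&\ge2\log2-2\sum_\lambda\sqrt{q_f(\lambda)q_{-f}(\lambda)} .
\end{align*}
In the last step we used $\log(1+x)\le\sqrt x$ for $x\ge0$. The sum equals $(Z_fZ_{-f})^{-1/2}$, which is at most $e^{-R(\max f-\min f)/2}/\min q^0$. Since $\max f-\min f$ is bounded away from zero on $\Sigma$, the claim follows as $R\to\infty$.
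\end{proof}

When $\M$ is an exponential family and $\E=\Delta^\circ$, this is the bound of \citet{Rauh.2013} mentioned in the introduction. Under the hypothesis of Theorem~\ref{thm:mle} there is no gap in total variation, so Theorem~\ref{thm:gap} does depend on the tree.

\begin{example}\label{ex:dense}
Let $n\geq 2$, and let $\M$ be the exponential family $p_1\cdots p_n=p_{n+1}\cdots p_{2n}$ on $2n$ states. Its closure contains every distribution with a zero in each of the two blocks. Given any distribution, delete the smallest entry of each block and renormalise. The deleted mass is at most $1/n$, so $\delta_{\TV}(\Delta^\circ,\M)\le1/n$.
\end{example}

\section{Distance to arbitrary exponential families}\label{sect:arbitrary}

Theorem~\ref{thm:gap} concerns exponential families which contain $\MT$. One would like to know that an unbalanced model is far from \emph{every} exponential family. For general trees this is false.

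\begin{example}\label{ex:rare}
Take the complete binary tree of depth $2m$ with a single stage $\{x,y\}$. Choose one path which uses each label $m$ times, and extend it by one more node of the same stage. The two longest paths give the mixed vertices $(m+1,m)$ and $(m,m+1)$ of the path polytope, so the tree is not balanced. Let $\tilde p_\theta$ agree with $p_\theta$, except that the total mass $(\theta_x\theta_y)^m$ of these two paths is split equally between them. The $\tilde p_\theta$ form a one-dimensional exponential family, whose statistic counts the label $x$ among the first $2m$ arcs. For all $\theta$ we have $H(p_\theta,\tilde p_\theta)^2\le\|p_\theta-\tilde p_\theta\|_1\le4^{-m}$.
\end{example}

For squarefree trees the statement is true, and it survives a change of sample space. Let $\Q$ be a family of probability distributions on a measurable space $\Omega$. We identify distributions with their densities with respect to a common dominating measure, and write $\rho(q,q')=\int\sqrt{qq'}$ for their affinity. We call $\Q$ \emph{log-convex} if $\sqrt{qq'}/\rho(q,q')\in\Q$ whenever $q,q'\in\Q$ and $\rho(q,q')>0$. Every exponential family with a convex set of natural parameters is log-convex, whatever its dimension.

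Following the idea of \citet{LeCam.1964}, we compare $\MT$ and $\Q$ through Markov kernels $K$ from $\Omega$ to $\Lambda$ and $L$ from $\Lambda$ to $\Omega$. Given these kernels, we say that $p\in\MT$ and $q\in\Q$ are \emph{$\varepsilon$-matched} if
\[
H(Kq,p)\le\varepsilon\qquad\text{and}\qquad H(Lp,q)\le\varepsilon .
\]
If $\Omega=\Lambda$ and both kernels are the identity, this just says $H(p,q)\le\varepsilon$.

\begin{theorem}\label{thm:arbitrary}
Let $\T$ be squarefree and not balanced, and let $\Q$ be log-convex. If every $p\in\MT$ is $\varepsilon$-matched with some member of $\Q$, then
\[
\sup_{q\in\Q}\ \inf_{p\in\MT}\TV(Kq,p)\ \ge\ \sqrt2-1-\tfrac32(4\varepsilon)^{1/3}.
\]
If in addition every $q\in\Q$ is $\varepsilon$-matched with some member of $\MT$, then $\varepsilon>1/200$.
\end{theorem}

\begin{proof}
The asserted bound is continuous in $\varepsilon$. After increasing $\varepsilon$ by an arbitrarily small amount, we may therefore assume that $\varepsilon>0$ and that every point of $\cMT$ is $\varepsilon$-matched. Put $\eta=(4\varepsilon)^{1/3}$. If $\eta>\frac12$ there is nothing to prove. Otherwise, by Theorem~\ref{thm:square} the tree has a collision, and we take $q^*,p,p',g,Z$ as in Lemma~\ref{lem:collision}. Let $q,q'\in\Q$ be $\varepsilon$-matched with $p,p'$.

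The affinity is an inner product of unit vectors, and it does not decrease under a Markov kernel. So
\[
\tilde Z:=\rho(q,q')\ge\rho(Lp,Lp')-2\varepsilon\ge Z-2\varepsilon .
\]
This is positive, since $Z\ge2\eta^2$ and $2\varepsilon=\eta^3/2$. Hence $q''=\sqrt{qq'}/\tilde Z$ lies in $\Q$. Put $\tilde g=\tilde Z\,Kq''$. By the Cauchy--Schwarz inequality,
\[
\tilde g\le\sqrt{Kq\cdot Kq'}\qquad\text{and}\qquad
\bigl\|\sqrt{Kq\cdot Kq'}-\sqrt{pp'}\bigr\|_1\le H(Kq,p)+H(Kq',p')\le2\varepsilon .
\]
Thus $\sum(\tilde g-g)_+\le2\varepsilon$, and $\sum(g-\tilde g)_+=\sum(\tilde g-g)_++Z-\tilde Z\le4\varepsilon$. It follows that
\[
\TV(Kq'',g/Z)\le1-\frac{\sum\min(g,\tilde g)}{\max(Z,\tilde Z)}
=\frac{\max\bigl(\sum(g-\tilde g)_+,\sum(\tilde g-g)_+\bigr)}{\max(Z,\tilde Z)}
\le\frac{4\varepsilon}{2\eta^2}=\frac\eta2 .
\]
So $Kq''$ is within total variation distance $\frac32\eta$ of $q^*$. The witness $q^*$ has distance at least $\gamma_{\TV}=\sqrt2-1$ from $\MT$. This proves the first statement.

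Under the additional hypothesis the left-hand side is at most $\varepsilon$, because $\TV\le H$. So $\varepsilon+\frac32(4\varepsilon)^{1/3}\ge\sqrt2-1>0.414$. The expression on the left increases with $\varepsilon$ and is less than $0.413$ at $\varepsilon=1/200$.
\end{proof}

The term $\sqrt2-1$ is optimal, as the binary collider shows with $\Q=\Delta^\circ$ and $\varepsilon=0$. For squarefree trees we thus have a dichotomy. The model is either an exponential family, or it is at Hausdorff--Hellinger distance at least $1/200$ from all of them.

\section{Examples and connections to graphical models}\label{sect:example}

Figure~\ref{fig:trees} shows a small instance of each obstruction in Theorem~\ref{thm:polytope}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.5cm,
 nd/.style={circle,draw,inner sep=2.2pt},
 lb/.style={font=\small,fill=white,inner sep=1pt}]
\node at (0,4) {$\T_1$};
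\node[nd,fill=red!60] (a) at (0,1.5) {};
\node[nd,fill=red!60] (b) at (1,3) {};
\node[nd] (c) at (1,0) {};
\node[nd] (d) at (2,4) {};
\node[nd] (e) at (2,2) {};
\draw[->] (a) -- node[lb] {$x$} (b);
\draw[->] (a) -- node[lb] {$y$} (c);
\draw[->] (b) -- node[lb] {$x$} (d);
\draw[->] (b) -- node[lb] {$y$} (e);

\node at (3.5,4) {$\T_2$};
\node[nd,fill=yellow] (r) at (3.5,2) {};
\node[nd,fill=cyan!60] (s0) at (4.5,3.4) {};
\node[nd,fill=cyan!60] (s1) at (4.5,0.6) {};
\node[nd] (l00) at (5.5,4.2) {};
\node[nd] (l01) at (5.5,2.6) {};
\node[nd] (l10) at (5.5,1.4) {};
\node[nd,fill=green!60] (l11) at (5.5,-0.2) {};
\node[nd] (z0) at (6.5,0.6) {};
\node[nd] (z1) at (6.5,-1) {};
\draw[->] (r) -- node[lb] {$x_0$} (s0);
\draw[->] (r) -- node[lb] {$x_1$} (s1);
\draw[->] (s0) -- node[lb] {$y_0$} (l00);
\draw[->] (s0) -- node[lb] {$y_1$} (l01);
\draw[->] (s1) -- node[lb] {$y_0$} (l10);
\draw[->] (s1) -- node[lb] {$y_1$} (l11);
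\draw[->] (l11) -- node[lb] {$z_0$} (z0);
\draw[->] (l11) -- node[lb] {$z_1$} (z1);
\end{tikzpicture}
\caption{Two unbalanced staged trees. Inner nodes of the same colour are in the same stage.}
\label{fig:trees}
\end{figure}

The path polytope of $\T_1$ is a triangle, and the path $xy$ is a mixed vertex. The point mass on this path lies in the closed toric relaxation, while the model never gives it probability above $\frac14$. The path polytope of $\T_2$ is a four-dimensional simplex with pure vertices, whereas $d=3$. The paths $x_0y_1$ and $x_1y_0$ span a double edge, and the uniform distribution on them is a witness. The stages $\{x_0,x_1\}$ and $\{y_0,y_1\}$ give a collision, because just one path of the square visits $\{z_0,z_1\}$.

Consider next a Bayesian network whose variables have at least two states each. Its staged tree has one stage for each variable and each configuration of the parents of that variable, and it is squarefree. Suppose the graph has an immorality $i\to k\leftarrow j$, so that $i$ and $j$ are not adjacent. Let $\sigma$ be the policy which always chooses state $0$. Let $s,u,r$ be the stages of $i,j,k$ in which all parents are in state $0$. Varying $\sigma$ between the states $0$ and $1$ at $s$ and $u$ gives a square. Exactly one of its paths visits $r$, so it is a collision. Thus collisions generalise immoralities, and Theorem~\ref{thm:square} is an analogue for all squarefree trees of the theorem of \citet{Duarte.Solus.2023}. By Theorem~\ref{thm:arbitrary}, a Bayesian network with an immorality is at distance at least $1/200$ from every exponential family, however many variables and states it has.

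The same reasoning applies to context-specific models. In the cell culture example of \citet[Section~6]{Duarte.Goergen.2020}, the environment and the activity of the cells give a square. In both their Bayesian network and its context-specific refinement, only one path of this square visits the stage of survival under benign conditions and high activity. So both models are subject to the bounds of Theorems~\ref{thm:gap} and~\ref{thm:arbitrary}.

Finally, our results do not conflict with those on linear changes of coordinates. The binary collider is defined by the quadric $p_{00+}p_{11+}-p_{01+}p_{10+}$, which is a binomial in suitable linear coordinates. Theorem~\ref{thm:arbitrary} shows that no transformation of the data which preserves statistical information can turn this model into an exponential family, even approximately.

\section{Discussion}\label{sect:discussion}

We have shown that discarding the sum-to-one conditions of a staged tree either changes nothing, or changes the model at least as much as it does for the binary collider. This holds for every tree and every divergence, with optimal constants. In two places our results are less complete.

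The constant $1/200$ in Theorem~\ref{thm:arbitrary} is what our argument gives, and we do not expect it to be optimal.

\begin{question}
What is the infimum of the Hausdorff--Hellinger distance between an unbalanced squarefree staged tree model and an exponential family?
\end{question}

Theorem~\ref{thm:mle} treats only the Kullback--Leibler divergence. Example~\ref{ex:dense} shows that an analytic estimator is not enough for a gap in total variation, but we have neither a proof nor a counterexample when the estimator is rational.

\begin{question}
Let $\M$ have rational maximum likelihood estimator and let $\E\supsetneq\M$ be an exponential family. Is $\delta_D(\E,\M)\ge\gamma_D$ for every divergence $D$?
\end{question}

\end{document}
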